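\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title[Shape determination for the $p$-Laplacian]{Runge approximation and shape determination for the $p$-Laplace equation}
\author{Claude}
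\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $p\neq2$ the nonlinear Dirichlet-Neumann map of the $p$-conductivity equation determines the outer support of any bounded measurable perturbation of a constant conductivity, in every dimension $n\ge2$. The perturbation may change sign in an arbitrary way. If it has one sign, monotonicity tests reconstruct the outer support. The proofs rest on a Runge approximation theorem for $p$-harmonic functions, which we also establish.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the detection of inclusions in a medium that obeys a power law. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $1<p<\infty$. Let $\sigma\in L^\infty_+(\Omega)$, meaning that $\sigma$ is bounded and measurable with positive essential infimum. For each $f\in X=W^{1,p}(\Omega)/W^{1,p}_0(\Omega)$ the $p$-conductivity equation
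\begin{equation}\label{eq:main}
\dv(\sigma|\nabla u|^{p-2}\nabla u)=0
\end{equation}
has a unique solution $u$ with boundary values $f$. The Dirichlet-Neumann (DN) map $\Lambda_\sigma\colon X\to X'$ is given by
\[
(\Lambda_\sigma(f),g)=\int_\Omega\sigma|\nabla u|^{p-2}\nabla u\cdot\nabla g\,dx .
\]
We always extend $\sigma$ by $1$ to $\R^n$. The inclusion is the compact set $D=\supp(\sigma-1)$. Its \emph{outer support} $D^\bullet$ is the complement of the unbounded component of $\R^n\setminus D$. Thus $D^\bullet$ is $D$ with its cavities filled in, and it is the smallest compact set with connected complement that contains $D$.

Brander, Harrach, Kar and Salo \cite{BHKS} proved that $\Lambda_\sigma$ determines the convex hull of $D$, provided that $\sigma\ge1$ a.e.\ or $\sigma\le1$ a.e. Our main result replaces the convex hull by the outer support and removes the sign condition.

\begin{theorem}\label{thm:main}
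Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, and let $1<p<\infty$, $p\ne2$. If $\sigma,\tilde\sigma\in L^\infty_+(\Omega)$ and $\Lambda_\sigma=\Lambda_{\tilde\sigma}$, then $\supp(\sigma-1)$ and $\supp(\tilde\sigma-1)$ have the same outer support.
\end{theorem}

In particular no bounded measurable inclusion is invisible: $\Lambda_\sigma=\Lambda_1$ holds only for $\sigma=1$. Under the sign condition of \cite{BHKS}, the monotonicity tests of that paper reconstruct $D^\bullet$; see Theorem~\ref{thm:mono}. Both results depend on the following nonlinear Runge theorem.

\begin{theorem}\label{thm:runge}
Let $n\ge2$ and $1<p<\infty$, $p\ne2$. Let $K\subset\R^n$ be compact with connected complement, and let $\sigma\in L^\infty_+(\R^n)$ equal $1$ outside $K$. If $u$ solves \eqref{eq:main} near $K$, then there are solutions $u_k$ in all of $\R^n$ that converge to $u$ in $W^{1,p}$ on a neighbourhood of $K$.
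\end{theorem}

We now describe the methods. Both theorems use the nonlinearity. For small perturbations of a solution, a region where its gradient is very large acts as a perfect conductor if $p>2$ and as a perfect insulator if $p<2$. We create such regions in the shape of thin hollow needles by solving a planar Beltrami equation. Bundles of needles carry boundary data into the domain. This replaces the pole pushing in the classical proof of Runge's theorem.

For Theorem~\ref{thm:main}, we use the equality case of Clarkson's inequality, as in Lamperti's theorem \cite{Lamperti}, to transplant these virtual inclusions from $\sigma$ to $\tilde\sigma$. This yields a map $\Phi$ that intertwines the solutions of the two equations. The map is a rough version of the Poisson embedding \cite{LLS} and of a harmonic morphism \cite{Fuglede,HKM2}. Its differential is conformal, but a priori it may have many sheets of either orientation. A barycentre argument in the spirit of \cite{BCG} shows that it is the identity.

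For $p=2$ the monotonicity method is due to Tamburrino and Rubinacci \cite{TR}. Harrach and Ullrich \cite{HU} showed that it finds the outer support, using the localized potentials of \cite{Gebauer}. For perturbations that change sign, the method needs a sign condition near the outer boundary of the inclusion \cite{HU,GS}. The problem for $p\ne2$ was introduced by Salo and Zhong \cite{SZ}, and convex hulls were first recovered in \cite{BKS}. The existence of localized potentials is left open in \cite{BHKS}, and the Runge property is stated to be unknown in \cite{BIK}. The recent work \cite{PMT} treats more general nonlinearities, and for $p\ne2$ it also stops at the convex hull.

More is known for regular conductivities. Guo, Kar and Salo \cite{GKS} proved uniqueness results for ordered conductivities. Smooth conductivities are determined by $\Lambda_\sigma$, by C\^arstea and Feizmohammadi \cite{CF} in the plane and by Qiu, Xu, Zhao and Zhou \cite{QXZZ} for $n\ge3$. The latter also credit an independent preprint of Colbrook; see \cite{LL} for an earlier local result. These proofs linearize at a solution without critical points and do not apply to measurable conductivities. In the linear problem, measurable conductivities are determined in the plane \cite{AP}, while a recent preprint \cite{OAI} gives a counterexample in dimension three.

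We do not determine $\sigma$ inside $D^\bullet$, nor the cavities of $D$. Whether this is possible for measurable conductivities and $p\ne2$ is left open. Without the sign condition our proof gives uniqueness but no reconstruction procedure.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:runge} proves Theorem~\ref{thm:runge}, and Section~\ref{sec:mono} applies it to the monotonicity method. Sections~\ref{sec:virtual}--\ref{sec:rigid} prove Theorem~\ref{thm:main}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Solutions}
We write $J(\xi)=|\xi|^{p-2}\xi$, $p'=p/(p-1)$ and $x=(x',x_n)$. A solution in all of $\R^n$ is called \emph{entire}. We use freely the Caccioppoli inequality, local boundedness, H\"older continuity and the (weak) Harnack inequality for \eqref{eq:main}; see \cite{HKM}. Where $\sigma=1$, solutions satisfy $C^{1,\alpha}$ estimates, and they are real analytic away from critical points \cite{Lindqvist}. Hence the convergence in Theorem~\ref{thm:runge} is also uniform, and it holds in $C^2$ near points where $\sigma=1$ and $\nabla u\ne0$. Relations between measurable sets are understood up to null sets.

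\subsection{The duality gap and the monotonicity inequality}
Put
\[
\Gamma(\xi,\zeta)=\tfrac1p|\xi|^p+\tfrac1{p'}|\zeta|^{p'}-\xi\cdot\zeta,\qquad \Gamma_\sigma(\xi,\zeta)=\sigma\,\Gamma(\xi,\zeta/\sigma).
\]
It is standard that
\[
\Gamma(\xi,J(\eta))\asymp(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\asymp\big||\xi|^{\frac{p-2}2}\xi-|\eta|^{\frac{p-2}2}\eta\big|^2 .
\]
The triangle inequality, and the symmetry between $p$ and $p'$, give
\begin{equation}\label{eq:quasi}
\begin{aligned}
\Gamma(\xi+\xi',\zeta)&\le C\,\Gamma(\xi,\zeta)+C(|\xi|+|\xi'|)^{p-2}|\xi'|^2,\\
\Gamma(\xi,\zeta+\zeta')&\le C\,\Gamma(\xi,\zeta)+C(|\zeta|+|\zeta'|)^{p'-2}|\zeta'|^2 .
\end{aligned}
\end{equation}
A \emph{pair} in a bounded open set $V$ consists of $a\in W^{1,p}(V)$ and a divergence free field $j\in L^{p'}(V)$. The next lemma is a form of the Prager--Synge principle \cite{PS}.

\begin{lemma}\label{lem:gap}
If $(a,j)$ is a pair in $V$ and $u\in a+W^{1,p}_0(V)$ is the solution of \eqref{eq:main}, then
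\[
\int_V(|\nabla a|+|\nabla u|)^{p-2}|\nabla a-\nabla u|^2\,dx\le C\int_V\Gamma_\sigma(\nabla a,j)\,dx .
\]
\end{lemma}
\begin{proof}
Since $\int(\nabla a-\nabla u)\cdot(j-\sigma J(\nabla u))=0$, we have
$\int\Gamma_\sigma(\nabla a,j)=\int\Gamma_\sigma(\nabla a,\sigma J(\nabla u))+\int\Gamma_\sigma(\nabla u,j)$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.1]{BKS}}]\label{lem:mono}
If $u^f$ is the $p$-harmonic function in $\Omega$ with boundary values $f$, then
\[
(p-1)\int_\Omega\big(1-\sigma^{-\frac1{p-1}}\big)|\nabla u^f|^p\le((\Lambda_\sigma-\Lambda_1)f,f)\le\int_\Omega(\sigma-1)|\nabla u^f|^p .
\]
\end{lemma}

\section{Runge approximation for the $p$-Laplacian}\label{sec:runge}

We prove Theorem~\ref{thm:runge} after three lemmas. The first gives localized potentials in the plane.

\begin{lemma}\label{lem:planar}
Let $R\subset\C$ be an open rectangle and let $\kappa$ be smooth and positive near $\ol R$. Let $K_0,K_1\subset R$ be disjoint compact sets whose union has connected complement. For every $M$ there is $W\in C^1(R)$ with $\dv(\kappa J(\nabla W))=0$, $|\nabla W|\le e^{-M}$ on $K_0$ and $|\nabla W|\ge e^M$ on $K_1$.
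\end{lemma}
\begin{proof}
We seek $\nabla W=e^s\tau$, where $\tau=(\cos\theta,-\sin\theta)$. Put $\nu=(\sin\theta,\cos\theta)$. The field $e^s\tau$ is curl free and $\kappa e^{(p-1)s}\tau$ is divergence free if
\[
\partial_\nu s+\partial_\tau\theta=0,\qquad(p-1)\partial_\tau s-\partial_\nu\theta=-\partial_\tau\log\kappa .
\]
With $m=\sqrt{p-1}$ and $g=ms+i\theta$, this system reads
\begin{equation}\label{eq:beltrami}
g_{\bar z}=\mu_\theta g_z+\gamma_\theta,\qquad\mu_\theta=\frac{1-m}{1+m}e^{-2i\theta},\quad\gamma_\theta=-\frac{e^{-i\theta}}{1+m}\partial_\tau\log\kappa .
\end{equation}

Given $\theta\in C(\ol R)$, extend $\mu_\theta$ and $\gamma_\theta$ by zero. Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms, and put
\[
\chi_\theta=z+\mathcal C(I-\mu_\theta\mathcal S)^{-1}\mu_\theta,\qquad\omega_\theta=\mathcal C(I-\mu_\theta\mathcal S)^{-1}\gamma_\theta .
\]
By \cite[Chapter 5]{AIM}, for some $r>2$ these functions are bounded in $W^{1,r}(R)$ and depend continuously on $\theta$. The function $\omega_\theta$ solves the linear equation \eqref{eq:beltrami}, and $\chi_\theta$ solves its homogeneous version. The $\chi_\theta$ lie in a compact set $\mathcal X\subset C(\ol R)$ of restrictions of homeomorphisms of $\C$.

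Let $M'=m|M|+\sup_\theta\|\omega_\theta\|_\infty$. For $\chi\in\mathcal X$, the classical Runge theorem gives a polynomial $H$ with $\operatorname{Re}H\circ\chi<-M'$ on $K_0$ and $\operatorname{Re}H\circ\chi>M'$ on $K_1$. These conditions are open in $\chi$ and convex in $H$. So there are polynomials $H_1,\dots,H_l$ and a partition of unity $(\varphi_i)$ on $\mathcal X$ such that $H_\chi=\sum\varphi_i(\chi)H_i$ satisfies them for every $\chi\in\mathcal X$.

The function $g_\theta=\omega_\theta+H_{\chi_\theta}\circ\chi_\theta$ solves the linear equation \eqref{eq:beltrami}. The map $\theta\mapsto\operatorname{Im}g_\theta$ is continuous on $C(\ol R)$ and has relatively compact range. Schauder's theorem gives a fixed point, and the corresponding $W$ has the required properties.
\end{proof}

A \emph{needle} is a set $N=\{r_1<|x'-x_0'|<r_2,\ t_0<x_n<1\}$ with $r_1>0$. Its \emph{top} is $\ol N\cap\{x_n=1\}$.

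\begin{lemma}\label{lem:needle}
Let $N$ be a needle and let $V$ be a bounded open set whose closure avoids the top of $N$. There are pairs $(W_k,Z_k)$ in $V$ that vanish outside $N$, such that $\int_V\Gamma(\nabla W_k,Z_k)\to0$ and $|\nabla W_k|,|Z_k|\to\infty$ in measure on $N\cap V$.
\end{lemma}
\begin{proof}
Use the variables $\rho=|x'-x_0'|$ and $x_n$ and the weight $\kappa=\rho^{n-2}$. Let $R_0=[r_1,r_2]\times[t_0,1]$. Let $K_0$ be the U-shaped set of points of $R_0$ within distance $\delta$ of the three sides other than the top. Let $K_1$ be the set of points of $R_0$ at distance at least $2\delta$ from these sides.

Apply Lemma~\ref{lem:planar} in a slightly larger rectangle and write $\kappa J(\nabla W)=\nabla^\perp\psi$. After subtracting constants, $|W|\le Ce^{-M}$ and $|\psi|\le Ce^{-(p-1)M}$ on $K_0$. Let $\chi$ be a smooth function that vanishes near the three sides and equals $1$ on $R_0\setminus K_0$. Rotating $\chi W$ and $\kappa^{-1}\nabla^\perp(\chi\psi)$ about the axis, and extending by zero, gives a pair in $V$. Its gap vanishes off $K_0$, so its integral is at most $C_\delta e^{-pM}$. Let $\delta\to0$, and let $M\to\infty$ fast enough.
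\end{proof}

A \emph{cone} is a bounded open right circular cone in any position. Its base is taken to be closed.

\begin{lemma}\label{lem:cone}
Let $P$ be a cone with $\sigma=1$ near $\ol P$, and let $L$ be a compact set disjoint from the base of $P$. Let $u$ be a solution near $L\setminus P$. Then there are solutions near $L$ that converge to $u$ in $W^{1,p}(V_0)$ for every open $V_0\subset L$ with $\ol{V_0}\cap\ol P=\emptyset$.
\end{lemma}
\begin{proof}
We may assume that $P=\{\psi(x')<x_n<1\}$, where $\psi$ is a multiple of $|x'|$. Choose a bounded open set $V\supset L$ whose closure avoids the base, such that $u$ is a solution near $\ol V\setminus P$. After a cutoff, $u$ belongs to $W^{1,p}(\R^n)$ and is $C^1$ near $\ol P$.

We claim that for every $\eps>0$ there are a finite union $N\subset P$ of disjoint needles and a pair $(a,j)$ in $V$ such that
\begin{equation}\label{eq:claim}
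\|a-u\|_{W^{1,p}(V\setminus\ol P)}<\eps,\qquad\int_{V\setminus N}\Gamma_\sigma(\nabla a,j)<\eps,
\end{equation}
and such that on $N$ we have $\nabla a=0$ if $p>2$, and $j=0$ if $p<2$.

Granting this, add to $(a,j)$ the pairs of Lemma~\ref{lem:needle} for all the needles. By \eqref{eq:quasi} and dominated convergence, the gap of the sum over $N$ tends to zero. So we obtain a pair with total gap less than $2\eps$ that equals $(a,j)$ off $P$. Let $u_\eps$ be the solution in $V$ with the boundary values of this pair, and let $z_\eps$ be the difference of the two potentials, extended by zero. By Lemma~\ref{lem:gap}, $\nabla z_\eps\to0$ in $L^p(\R^n\setminus\ol P)$. The set $\R^n\setminus\ol P$ is connected and $z_\eps$ vanishes outside $V$, so the Poincar\'e inequality gives $u_\eps\to u$ in $W^{1,p}(V_0)$.

\emph{Proof of the claim for $p>2$.} Let $f(x')=u(x',\psi(x'))$. Put $a_0=f(x')$ in $P$ and $a_0=u$ elsewhere, so that $a_0\in W^{1,p}(V)$. Fix a small $\theta>0$. Let $x_i'$ be the points of $\delta\mathbb Z^{n-1}$ whose $\delta$-neighbourhoods lie in $\{\psi<1\}$. Let $N$ consist of the tallest needles in $P$ over the annuli $\theta\delta<|x'-x_i'|<2\theta\delta$. Modify $f$ in the discs $|x'-x_i'|<3\theta\delta$ to a function $f_1$ that is constant for $|x'-x_i'|\le2\theta\delta$ and has Lipschitz constant independent of $\theta$ and $\delta$. Then $a=a_0+(f_1-f)(x')$ satisfies $\nabla a=0$ on $N$ and $\|a-a_0\|^p_{W^{1,p}(V)}\le C\theta^{n-1}$.

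It remains to show that, as $\delta\to0$, the field $\sigma J(\nabla a_0)$ can be approximated in $L^{p'}(V\setminus N)$ by fields that are divergence free in $V$. By the Hahn--Banach theorem, the distance in question is the supremum of $\int\sigma J(\nabla a_0)\cdot\nabla\varphi$ over all $\varphi\in W^{1,p}_0(V)$ with $\|\nabla\varphi\|_p\le1$ and $\nabla\varphi=0$ on $N$. Extended by zero, such a $\varphi$ vanishes near the base and hence on $N$. Since $1_N$ converges weakly to a positive multiple of $1_P$, Rellich's theorem shows that every weak limit $\varphi$ vanishes on $P$. For such a limit the integral equals $\int\sigma J(\nabla u)\cdot\nabla\varphi=0$. So the distance tends to zero, and the claim follows by taking $\theta$ small.

\emph{Proof of the claim for $p<2$.} For $\psi(x')<1$ let
\[
s(x')=J(\nabla u(x',\psi(x')))\cdot(-\nabla\psi(x'),1).
\]
The field $j_0$ that equals $s(x')e_n$ in $P$ and $\sigma J(\nabla u)$ elsewhere is divergence free in $V$. Choose finitely many disjoint closed discs in $\{\psi<1\}$, with centres $x_i'\ne0$ and radii at most $\delta$. Split each into an inner disc $\Delta_i$ and a thin annulus $A_i$, in such a way that the $\Delta_i$ fill $\{\psi<1\}$ up to measure $\delta$. Let $N$ consist of the tallest needles $A_i\times(t_i,1)$ in $P$. The field $j=j_0-1_{\bigcup A_i}(x')s(x')e_n$ is divergence free in $V$ and vanishes on $N$.

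Let $\ell_i$ be the affine function with $J(\nabla\ell_i)=s(x_i')e_n$ that agrees with $u$ at $(x_i',\psi(x_i'))$. Let $\chi_i(x')$ be a cutoff that equals $1$ on $\Delta_i$ and is supported in the $i$th disc. Put $a=u$ off $P$ and
\[
a=u+\sum_i\chi_i(x')\min\{1,(x_n-t_i)_+/\delta\}(\ell_i-u)\quad\text{in }P .
\]
On $P\setminus N$ the field $J(\nabla a)$ is bounded independently of $\delta$, and $J(\nabla a)-j_0\to0$ in measure there. Also $j\to j_0$ in $L^{p'}(V)$. Hence \eqref{eq:claim} holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runge}]
Fix a ball $B\supset K$. Call a sequence of cones $P_1,\dots,P_m$ a \emph{chain} if their closures avoid $K$ and the base of each $P_i$ lies in $(\R^n\setminus\ol B)\cup P_1\cup\dots\cup P_{i-1}$. Let $Y$ be the union of $\R^n\setminus\ol B$ and all cones that occur in chains. If $y\in\ol Y\setminus K$, then $y$ lies in a small thin cone whose base is a tiny disc near a point of $Y$. Thus $Y$ is open and closed in $\R^n\setminus K$, and $Y=\R^n\setminus K$.

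Chains can be concatenated. By compactness there is therefore a chain such that $u$ is a solution near $L_m$, where $L_i=\ol B\setminus(P_1\cup\dots\cup P_i)$. Applying Lemma~\ref{lem:cone} with $(L,P)=(L_{i-1},P_i)$ for $i=m,\dots,1$, we approximate $u$ on a neighbourhood of $K$ by solutions near $\ol B$. Repeating this on larger and larger balls, with summable errors, gives entire solutions.
\end{proof}

\section{Monotonicity method}\label{sec:mono}

In this section $p=2$ is allowed, since Theorem~\ref{thm:runge} is classical for harmonic functions. Write $I(f)=|((\Lambda_\sigma-\Lambda_1)f,f)|$. Call a measurable set $A\subset\Omega$ \emph{marked} if there is $\alpha>0$ such that $\alpha\int_A|\nabla u^f|^p\le I(f)$ for all $f\in X$. This is the test used in \cite{BHKS}.

\begin{theorem}\label{thm:mono}
Let $1<p<\infty$ and $\sigma\in L^\infty_+(\Omega)$, with $\sigma\ge1$ a.e.\ or $\sigma\le1$ a.e.
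\begin{enumerate}[(a)]
\item $D^\bullet$ is the smallest compact set with connected complement that contains every marked set up to a null set.
\item A compact set $K$ with connected complement contains $D$ if and only if there is $\alpha>0$ with $I(f)\le\alpha\int_{K\cap\Omega}|\nabla u^f|^p$ for all $f\in X$.
\end{enumerate}
\end{theorem}

The proof uses localized potentials.

\begin{lemma}\label{lem:localized}
Let $K$ be compact with connected complement and let $A\setminus K$ have positive measure. There are entire $p$-harmonic functions $u_k$ with $\int_K|\nabla u_k|^p\to0$ and $\int_A|\nabla u_k|^p\to\infty$.
\end{lemma}
\begin{proof}
Take a closed ball $\Delta$ that is disjoint from $K$ and meets $A$ in positive measure. Apply Theorem~\ref{thm:runge} on $K\cup\Delta$ to the function that equals $0$ near $K$ and $kx_1$ near $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
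By Lemma~\ref{lem:mono}, $I(f)\asymp\int_\Omega|\sigma-1||\nabla u^f|^p$. Lemma~\ref{lem:localized} with $K=D^\bullet$ shows that marked sets lie in $D^\bullet$. The sets $A_k=\{|\sigma-1|\ge1/k\}$ are marked, and a compact set that contains all of them contains $D$. This proves (a). In (b), the inequality is clear if $D\subset K$. Otherwise some $A_k\setminus K$ has positive measure, and Lemma~\ref{lem:localized} contradicts the inequality.
\end{proof}

\section{Virtual inclusions}\label{sec:virtual}

From now on $p\ne2$, $\Lambda_\sigma=\Lambda_{\tilde\sigma}$ and $D=\supp(\sigma-1)$. Fix an open ball $B\supset\ol\Omega$. Given a $\sigma$-solution $u$ in $B$ or in $\R^n$, define $\tilde u$ by replacing $u$ in $\Omega$ with the $\tilde\sigma$-solution that has the same boundary values. Since the DN maps agree, $\tilde u$ is a $\tilde\sigma$-solution in the same set, with the same energy in $B$. We write
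\[
j=\sigma J(\nabla u),\quad e=j\cdot\nabla u,\qquad\tilde j=\tilde\sigma J(\nabla\tilde u),\quad\tilde e=\tilde j\cdot\nabla\tilde u,
\]
and we also regard $e$ and $\tilde e$ as measures on $B$.

Let $q=\max(p,p')>2$. A \emph{field} is a vector field $h\in L^q(B)$ that is curl free if $p>2$ and divergence free if $p<2$. We write $h\sim h'$ if $h-h'$, extended by zero, is curl free, respectively divergence free, in $\R^n$. This means that the potentials have the same boundary values up to a constant, respectively that the boundary fluxes agree. If $h\sim h'$ and both vanish where $\nabla\chi\ne0$, then $\chi h$ and $\chi h'$ are equivalent fields.

Put $\|h\|^q=\int_B\omega|h|^q$, where $\omega=\sigma$ if $p>2$ and $\omega=\sigma^{1-q}$ if $p<2$. Define $\|h\|_\sim$ in the same way using $\tilde\sigma$. Let $\pi h$ and $\tilde\pi h$ be the fields equivalent to $h$ that minimize these norms. They are $\nabla u$ and $\nabla\tilde u$, respectively $j$ and $\tilde j$, for some solution $u$. Hence
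\[
\cE(h):=\|\pi h\|^q=\|\tilde\pi h\|_\sim^q .
\]
We put $\ex(h)=\|h\|^q-\cE(h)$. Clarkson's inequality gives $\ex(h)\ge c\|h-\pi h\|^q$, and likewise for the other norm.

\begin{definition}
A \emph{wall} is a relatively open set $N\subset\ol B\setminus D^\bullet$ all of whose components meet $\partial B$. A compact set $K\subset\ol B$ is \emph{collared} if $K=\{\phi=0\}$ for a continuous function $\phi\ge0$ on $\ol B$ such that $\{s<\phi<t\}$ is a wall whenever $0<s<t<1$. Its \emph{collar} is $\{0<\phi<1\}$.
\end{definition}

If $u$ is an entire solution, every component $V$ of $\{s<u<t\}\cap\ol B$ meets $\partial B$. Otherwise, for each $\psi\in C_c^\infty((s,t))$, the field $\psi(u)\nabla u\,1_V$ would be the gradient of a function in $W_0^{1,p}(B)$. Testing the equation would then show that $u$ is constant on $V$, which is impossible. Consequently $\{u\in I\}\cap\ol B$, written simply $\{u\in I\}$, is collared for every closed interval $I$ whose finite endpoints exceed $\max_{D^\bullet}u$.

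The main result of this section transplants perfectly conducting ($p>2$) or insulating ($p<2$) regions from $\sigma$ to $\tilde\sigma$.

\begin{proposition}\label{prop:hat}
To each collared set $K$ one can assign a measurable set $\wh K\subset B$ with the following properties.
\begin{enumerate}[(a)]
\item If $K_1\subset K_2$, then $\wh K_1\subset\wh K_2$. If $K_1$ and $K_2$ are disjoint, so are $\wh K_1$ and $\wh K_2$.
\item Every field $h$ supported in $K$ is equivalent to a field $\tilde h$ supported in $\wh K$ with $\|\tilde h\|_\sim\le\|h\|$.
\item Every field $\tilde h$ supported in $\wh K$ is equivalent to a field $h$ that vanishes on the collar of $K$ and has $\|h\|\le\|\tilde h\|_\sim$. If $\tilde h$ is equivalent to some field supported in $K$, then $h$ can be taken to be supported in $K$.
\end{enumerate}
\end{proposition}

Here ``supported in'' means vanishing a.e.\ outside. The field in (b) with the least norm is unique, and we call it the \emph{lift} of $h$ to $\wh K$. Before the proof we construct large fields in walls.

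\begin{lemma}\label{lem:probe}
For every wall $N$ there are fields $W_k$ supported in $N$ such that $\ex(W_k)\to0$ and $|W_k|\to\infty$ in measure on $N$.
\end{lemma}
\begin{proof}
Choose finitely many disjoint closed balls that fill $N\cap B$ up to measure $1/k$, and join them to $\partial B$ by paths in $N$. Let $N'$ be a small relatively open neighbourhood of the balls and paths, with $\ol{N'}\subset N$. The union of $\ol B\setminus N'$ and the balls contains $D$ and has connected complement. Theorem~\ref{thm:runge} gives an entire solution $u$ that is as close as we wish to $0$ near $\ol B\setminus N'$ and to $kx_1$ near the balls. Let $W^0=\nabla u$ if $p>2$, and $W^0=j$ if $p<2$. Let $\chi$ be a smooth cutoff that equals $1$ near $\ol{N'}$ and is supported in $N$.

If $p>2$, put $W=\nabla(\chi u)$. If $p<2$, put $W=\chi W^0-r$, where $\dv r=\nabla\chi\cdot W^0$ in $B$. To find $r$, cover $\ol B\cap\supp\nabla\chi$ by finitely many balls whose union meets $\ol B$ only in $N\setminus\ol{N'}$. On each component of the union apply Bogovski\u{\i}'s theorem \cite[Chapter III]{Galdi}, which solves $\dv r=F$ with zero boundary values and $\|r\|_q\le C\|F\|_q$ when $\int F=0$. If the component leaves $B$, we make the integral vanish by extending $F=\nabla\chi\cdot W^0$ suitably outside $B$. If it lies in $B$, the integral vanishes already, because the part of $\nabla\chi$ in that component is the gradient of a function in $C_c^\infty(B)$.

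In both cases $W=W^0$ on $N'$, and both fields are as small as we wish in $L^q(B\setminus N')$. Since $W^0=\pi W^0$, convexity gives
\[
\cE(W)\ge\|W^0\|^q+q\int_B\omega|W^0|^{q-2}W^0\cdot(W-W^0).
\]
So $\ex(W)$ is as small as we wish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hat}]
For fields $W$ and $h$ put
\[
M(W,h)=\tfrac12\big(\cE(W+h)+\cE(W-h)\big)-\cE(W),
\]
and let $W'\sim W$ and $h'\sim h$ be the half sum and half difference of $\pi(W+h)$ and $\pi(W-h)$. For vectors with $|a|\ge|b|$ we have
\[
\tfrac12(|a+b|^q+|a-b|^q)\ge(|a|^2+|b|^2)^{q/2}\ge|a|^q+|b|^q+(\tfrac q2-1)|a|^{q-2}|b|^2 .
\]
It follows that
\begin{multline}\label{eq:clarkson}
\|h'\|^q+c\|W'-\pi W\|^q\\+c\int_B\max(|W'|,|h'|)^{q-2}\min(|W'|,|h'|)^2\le M(W,h).
\end{multline}
The same holds with $\tilde\pi$ and $\|\cdot\|_\sim$, and with the same right-hand side. We draw two conclusions.

First, let $W$ and $h$ have disjoint supports. Then $M(W,h)\le\|h\|^q+\ex(W)$. Since $\|h'\|_\sim^q\ge\cE(h)+c\|h'-\tilde\pi h\|_\sim^q$, the tilde version of \eqref{eq:clarkson} gives
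\begin{equation}\label{eq:disjoint}
\int_B\min(|\tilde\pi W|,|\tilde\pi h|)^q\le C(\ex(W)+\ex(h)).
\end{equation}

Second, let $W_k$ be as in Lemma~\ref{lem:probe}, and let $M=\liminf M(W_k,h)$ be finite. Along a subsequence, \eqref{eq:clarkson} shows that $|W_k'|\to\infty$, and hence $h'_k\to0$, in measure on $N$. Taking a weak limit, we find that
\begin{equation}\label{eq:limit}
\text{$h$ is equivalent to a field $h_0$ with $h_0=0$ on $N$ and $\|h_0\|^q\le M$.}
\end{equation}

For a relatively open set $E\subset\ol B$, an \emph{$E$-sequence} is a sequence of fields $h_k$ supported in $E$ with $\ex(h_k)\to0$. Let $\tilde E$ be the essential union of the sets $\{\theta>0\}$, where $\theta$ ranges over the weak-$*$ limits of $\min(1,|\tilde\pi h_k|)$ for all $E$-sequences. Then $\tilde\pi h_k\to0$ in measure off $\tilde E$ for every $E$-sequence. If $E_1\cap E_2=\emptyset$, apply \eqref{eq:disjoint} to an $E_1$-sequence and an $E_2$-sequence with independent indices, and pass to the limit in one index at a time. This gives $\int\theta_1\theta_2=0$, so $\tilde E_1$ and $\tilde E_2$ are disjoint. Define $\wh K=\bigcap\tilde E$, where $E$ runs through a decreasing basis of neighbourhoods of $K$. Then (a) holds.

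For (b), let $N=\{s<\phi<t\}$ and $E=\{\phi<t\}$. Let $h_0$ have the least norm among the fields equivalent to $h$ that vanish on $N$. Multiplying by a cutoff that changes from $1$ to $0$ within $N$, we see that $h_0$ is supported in $E$. With $W_k$ from Lemma~\ref{lem:probe}, \eqref{eq:limit} gives $\liminf M(W_k,h_0)\ge\|h_0\|^q$. Hence
\[
\tfrac12\big(\ex(W_k+h_0)+\ex(W_k-h_0)\big)=\ex(W_k)+\|h_0\|^q-M(W_k,h_0)\to0,
\]
and $W_k\pm h_0$ are $E$-sequences. The half difference of $\tilde\pi(W_k\pm h_0)$ therefore tends to zero in measure off $\tilde E$. It is equivalent to $h$, and by \eqref{eq:clarkson} its norm is at most $\|h\|+o(1)$. Taking weak limits as $k\to\infty$ and then as $t\to0$ proves (b).

For (c), take $N$ and $W_k$ as before. The set $\{s\le\phi\le t\}$ is collared and disjoint from $K$. By (a) and (b), $W_k$ has a lift whose support is disjoint from that of $\tilde h$. Therefore $\cE(W_k\pm\tilde h)\le\|W_k\|^q+\|\tilde h\|_\sim^q$. Now apply \eqref{eq:limit}, and take a weak limit as $s\to0$ and $t\to1$. For the last assertion, multiply by a cutoff that changes from $1$ to $0$ within the collar.
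\end{proof}

\section{Comparison of solutions}\label{sec:compare}

\begin{proposition}\label{prop:map}
Let $y_*\in B\setminus D^\bullet$. There are a connected open set $Q\subset B\setminus D^\bullet$ containing $y_*$, a measurable set $S\subset B$, entire $\sigma$-solutions $U=(u_1,\dots,u_m)$ that are smooth near $\ol Q$, and a smooth Lipschitz map $\Pi\colon\R^m\to\R^n$ such that $\Phi=\Pi\circ\tilde U$ has the following properties.
\begin{enumerate}[(a)]
\item On $S$ we have $\Phi\in Q$ and $\tilde U=U\circ\Phi$, and $D\Phi$ is an orthogonal matrix times a factor $\lambda>0$.
\item $\Phi$ pushes $\tilde\sigma\lambda^p1_S\,dx$ forward to Lebesgue measure on $Q$.
\item The currents $j_i$ of the $u_i$ span $\R^n$ at each point of $Q$. For $\varphi\in C_c^\infty(Q)$,
\[
\dv\big(\varphi(\Phi)\tilde j_i1_S\big)=\tilde\sigma\lambda^p\,(j_i\cdot\nabla\varphi)(\Phi)\,1_S\quad\text{in }\R^n .
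\]
\item In some nonempty open subset of $Q$, a.e.\ $x$ satisfies $x\in S$, $\Phi(x)=x$ and $\tilde\sigma(x)=1$.
\item If $p>2$, each point of $\ol S\cap\Phi^{-1}(Q)$ has a neighbourhood in which $\tilde U=U\circ\Phi$, and in which $D\Phi=0$ a.e.\ off $S$.
\end{enumerate}
\end{proposition}

The proof occupies this section.

\subsection{A family of solutions in a tube}
Choose a real analytic embedded arc $\gamma\subset\R^n\setminus D^\bullet$ through $y_*$ that starts and ends outside $\ol B$ and crosses $\partial B$ twice, transversally. Apply the Cauchy--Kovalevskaya theorem on an analytic hypersurface containing $\gamma$. This gives a $p$-harmonic function $u_0>1$ near $\gamma$ whose gradient on $\gamma$ is the unit tangent. Fix a thin closed tube $\TT$ around $\gamma$ in which $\nabla u_0\ne0$. Let $\cU_0$ be the set of functions $u$ that are $p$-harmonic near $\TT$ and satisfy $\|u-u_0\|_{C^2(\TT)}<\eps_0$, where $\eps_0$ is small.

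The linearized equation at $u\in\cU_0$ is elliptic with analytic coefficients. By the linear Runge theorem \cite{Lax}, the $2$-jets of its solutions at two given points are constrained only by the equation. By the implicit function theorem for the Dirichlet problem, $\cU_0$ therefore separates the points of $\TT$. For the same reason, the gradients and Hessians $(\xi,H)$ of its elements at a given point form an open subset of $\{\tr(DJ(\xi)H)=0\}$.

By Theorem~\ref{thm:runge} on $D^\bullet\cup\TT$, there is a countable family $\cU$ of entire $\sigma$-solutions that are negative on $D^\bullet$ and whose restrictions are dense in $\cU_0$. Finitely many of them form an embedding $U\colon\TT\to\R^m$. Choose $\Pi$ with $\Pi\circ U=\mathrm{id}$ on $\TT$, and put $\Phi=\Pi\circ\tilde U$.

Take coordinates $z\in\R^{n-1}$ on a small disc that is centred on $\gamma$ and transversal to it, before $\gamma$ enters $B$. For $u\in\cU$, extend $z$ to be constant on the gradient lines of $u$, and use $(z,t)$ with $t=u$ as coordinates. For a set $A$ of values of $z$, let $T_A=T_A^u=\{z\in A\}\cap\ol B$. Then $j1_{T_A}$ is divergence free in $B$, and $e$ has a smooth positive density with respect to $dz\,dt$ that depends only on $z$.

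Fix small closed cubes $A_1\Subset A_2\Subset A_3$ centred at $0$. Take $\eps_0$ so small that, for $u,u'\in\cU$, the function $u'$ is positive and increases strictly along the gradient lines of $u$. We also require that a fixed tube separates $T^u_{A_k}$ from the complement of $T^{u'}_{A_{k+1}}$. Let $Q$ be a thin connected neighbourhood of the part of $\gamma$ from a point just inside $B$ to $y_*$. We may assume that $\ol Q\subset B\cap T_{A_1}^u$ for all $u\in\cU$. We may also assume that $u(\ol Q)$ lies in the interior of a fixed compact interval $I_0$, and that the box $A_3\times I_0$ lies in $B$.

Each compact set used below is, inside the tube, a finite union of boxes in the coordinates $(z,t)$. Outside the tube it is empty, or everything, or a set $\{u\in I\}$. Take $\phi$ to be a large multiple of the $\ell^\infty$ distance to the set in these coordinates, and of $\dist(u,I)$ outside the tube. In each case, every component of $\{s<\phi<t\}$ either contains a gradient line running to $\partial B$ or is a component of some set $\{s'<u<t'\}$. So all these sets are collared.

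Put $I_1=\R$ if $p<2$, and $I_1=I_0$ if $p>2$. In each case we shall first prove that
\begin{equation}\label{eq:measure}
\tilde e\big(\wh T_A\cap\{\tilde u\in I\}\big)=e\big(T_A\cap\{u\in I\}\big)
\end{equation}
for all closed cubes $A\subset A_3$ and intervals $I\subset I_1$. Let
\[
S^u=\wh T_{A_3}\cap\{\nabla\tilde u\ne0,\ \tilde u\in I_1\}.
\]
By \eqref{eq:measure} and Proposition~\ref{prop:hat}(a), the sets $\wh T_A$ for the dyadic subcubes of one generation partition $S^u$. So there is a measurable map $\tilde z\colon S^u\to A_3$ with $\{\tilde z\in A\}=S^u\cap\wh T_A$. Let $\Phi^u(x)$ be the point with coordinates $(\tilde z(x),\tilde u(x))$. Then $\Phi^u$ pushes $\tilde e$ forward to $e$. We shall next prove that
\begin{equation}\label{eq:values}
\tilde u'=u'\circ\Phi^u\quad\text{on }S^u\cap\wh T_{A_2}\text{, for all }u,u'\in\cU .
\end{equation}
In particular $\Phi^u=\Phi$ there. Finally we shall show that the set
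\[
S=S^u\cap\wh T_{A_2}\cap\Phi^{-1}(Q)
\]
does not depend on $u$ and that $D\Phi$ is conformal on it. Then $\tilde e=\tilde\sigma\lambda^pe(\Phi)$ on $S$, which gives (a) and (b). It will remain to check (c)--(e).

\subsection{The case $p<2$}
\emph{Step 1: flux tubes.} Let $A\Subset A'$ be cubes, and split $j$ into its parts in $T_A$, outside $T_{A'}$, and in between. Replace the first two parts by their lifts, which have disjoint supports, and apply $\tilde\pi$ to the third. The sum is equivalent to $j$, and its norm is at most $\|j\|+o(1)$ as $A'$ shrinks to $A$. So it converges to $\tilde j$. Restricting to $\wh T_A$, we find that $\tilde j1_{\wh T_A}$ is the lift of $j1_{T_A}$. Thus
\begin{equation}\label{eq:null}
\int_{\wh T_A}\tilde j\cdot\nabla\tilde f=\int_{T_A}j\cdot\nabla f\qquad\text{whenever }\tilde f-f\in W^{1,p}_0(B).
\end{equation}
Taking functions of $u$ and $\tilde u$ gives \eqref{eq:measure}. Now let $H(z,t,s)$ be smooth, and let $f,\tilde f$ be bounded. Freezing $z$ on small cubes and using \eqref{eq:null}, we get
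\begin{equation}\label{eq:chain}
\int_{\wh T_A}\big(H_t\,\tilde e+H_s\,\tilde j\cdot\nabla\tilde f\big)=\int_{T_A}\big(H_t\,e+H_s\,j\cdot\nabla f\big).
\end{equation}
The arguments of $H$ are $(\tilde z,\tilde u,\tilde f)$ on the left and $(z,u,f)$ on the right.

\emph{Step 2: half tubes.} Let $A_0\subset A_3$ be a cube and let $c$ be a level with $A_0\times\{c\}\subset B$. Let $K_0$ be a collared set containing a neighbourhood of $T_{A_0}\cap\{u\ge c\}$. We claim that
\begin{equation}\label{eq:half}
S^u\cap\wh T_{A_0}\cap\{\tilde u>c\}\subset\wh K_0 .
\end{equation}
Divide $A_0$ into cubes $A$ of side $\rho$. Fix one of them and put $T=T_A$, $T^+=T\cap\{u\ge c\}$, $\mu=e(T)\asymp\rho^{n-1}$ and $\mu^+=e(T^+)$. The errors $o(\mu)$ below are uniform in $A$ as $\rho\to0$.

Let $A'$ be a cube of side $L\rho$ at distance $\rho$ from $A$. Let $A''$ be a cube of side $4L\rho$ containing both $A$ and $A'$. We attach to $T$ a wide exit
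\[
R=\big(T_{A'}\cap\{u\ge c\}\big)\cup\big(A''\times[c,c+\rho]\big),
\]
and put $K=T\cup R$ and $K^+=T^+\cup R$. There is a field $h^+$ supported in $K^+$ that equals $j$ in $T\cap\{u>c+\rho\}$. It equals a constant multiple of $-j$, with the same total flux, in $T_{A'}\cap\{u>c+\rho\}$, and it is bounded by a constant $C_L$ in the connecting box. Letting $L\to\infty$ slowly as $\rho\to0$, we have $\|h^+\|^q\le\mu^++o(\mu)$ and $K^+\subset K_0$. Let $\tilde h^+$ be the lift of $h^+$ to $\wh{K^+}$.

Let $a=\operatorname{sgn}(u-c)(|u-c|-\rho)_+$ on $T$ and $a=0$ on $R$. Extend $a$ to a uniformly bounded Lipschitz function that vanishes outside $K$ and its collar. By the Hahn--Banach theorem, the infimum of $\big(\int_{\wh K}\tilde\sigma|\nabla v|^p\big)^{1/p}$ over $v\in a+W_0^{1,p}(B)$ equals the supremum of $\int\tilde h\cdot\nabla a$ over fields supported in $\wh K$ with $\|\tilde h\|_\sim\le1$. By Proposition~\ref{prop:hat}(c) this is at most $\mu^{1/p}$. So there is such a $v$, uniformly bounded after truncation, with
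\[
\int_{\wh K}\tilde\sigma|\nabla v|^p\le\mu+o(\mu).
\]
On the other hand, \eqref{eq:null} gives $\int_{\wh T}\tilde j\cdot\nabla v=\mu-o(\mu)$. Hence the integral of $\Gamma_{\tilde\sigma}(\nabla v,\tilde j1_{\wh T})$ over $\wh K$ is $o(\mu)$, and therefore
\begin{equation}\label{eq:close}
\int_{\wh K}|\nabla v-1_{\wh T}\nabla\tilde u|^p=o(\mu).
\end{equation}

Put $d=v-\tilde u+c$ and apply \eqref{eq:null} to $\tilde f=\tilde u\,d^2$. Since $|a-u+c|\le\rho$ on $T$, \eqref{eq:close} gives $\int_{\wh T}d^2\tilde e=o(\mu)$. In view of \eqref{eq:measure}, the sets $\{v>0\}$ and $\{\tilde u>c\}$ then differ in $\wh T$ by $\tilde e$-measure $o(\mu)$. Next,
\[
\int\tilde h^+\cdot\nabla v_+=\int h^+\cdot\nabla a_+=\mu^+-o(\mu).
\]
By H\"older's inequality, the integral of $\tilde\sigma|\nabla v|^p$ over $\wh{K^+}\cap\{v>0\}$ is at least $\mu^+-o(\mu)$. With \eqref{eq:close} we obtain
\[
\tilde e\big(\wh K_0\cap\wh T\cap\{\tilde u>c\}\big)\ge\mu^+-o(\mu)=\tilde e\big(\wh T\cap\{\tilde u>c\}\big)-o(\mu).
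\]
Summing over $A$ and letting $\rho\to0$ proves \eqref{eq:half}. The same argument applies to lower half tubes.

\emph{Step 3: values.} Let $u'\in\cU$ and $c'>0$. Since $u'$ increases along the gradient lines of $u$, Step~2 shows that a.e.\ $x\in S^u$ lies in $\wh{\{u'\ge c'\}}$ if $u'(\Phi^u(x))>c'$, and in $\wh{\{u'\le c'\}}$ if $u'(\Phi^u(x))<c'$. The same holds with $u'$ in place of $u$. By Proposition~\ref{prop:hat}(a), the function $d=\tilde u'-u'\circ\Phi^u$ vanishes on $S^u\cap S^{u'}$.

Since $\wh T{}^u_{A_2}\subset\wh T{}^{u'}_{A_3}$, we have $\nabla\tilde u'=0$ at the remaining points of $S^u\cap\wh T_{A_2}$. Write $u'=F(z,t)$, so that $F_t>0$. Applying \eqref{eq:chain} with $f=u'$ and $H=(s-F)^3$ gives $\int_{\wh T_{A_2}}d^2F_t\,\tilde e=0$. This proves \eqref{eq:values}.

\emph{Step 4: conclusion.} Taking $H=sF$ and $f=0$ in \eqref{eq:chain} shows that
\[
\dv\big(F(\Phi)\tilde j1_{\wh T_{A_2}}\big)=F_t(\Phi)\,\tilde e\,1_{\wh T_{A_2}}\quad\text{in }B .
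\]
Since $F(\Phi)=\tilde u'$, this says that
\begin{equation}\label{eq:orth}
\tilde j\cdot\nabla\tilde u'=\frac{\nabla u\cdot\nabla u'}{|\nabla u|^2}(\Phi)\,\tilde e>0\quad\text{on }S^u\cap\wh T_{A_2}.
\end{equation}
Thus $\nabla\tilde u'\ne0$ on $S\subset\wh T{}^u_{A_1}\subset\wh T{}^{u'}_{A_2}$, and $S$ does not depend on $u$.

On $S$ we have $\nabla\tilde u'=D\Phi^T\nabla u'(\Phi)$. So \eqref{eq:orth} says that $\nabla u(\Phi)$ is an eigenvector of $D\Phi D\Phi^T$ with positive eigenvalue. These vectors are dense in an open set, and hence $D\Phi D\Phi^T=\lambda^2I$ with $\lambda>0$. Property (c) is \eqref{eq:chain} with $H=s\varphi$ and $f=\tilde f$ smooth.

For (d), note that $\tilde j=j$ outside $\ol\Omega$. By Step~1, $(1_{\wh T_A}-1_{T_A})j$, extended by zero outside $B$, is divergence free in $\R^n\setminus\ol\Omega$. So it vanishes along the gradient lines until they reach $\ol\Omega$. Hence the initial part of $Q$ lies in $S$, and there $\Phi=\Pi\circ U$ is the identity.

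\subsection{The case $p>2$}
We now speak of potentials instead of their gradients, and we give lifts the same boundary values as the original potentials.

\begin{lemma}\label{lem:levels}
Let $u$ be an entire solution. All levels below are assumed to exceed $\max_{D^\bullet}u$.
\begin{enumerate}[(a)]
\item For a closed interval $I$ we have $\{\nabla\tilde u\ne0,\ \tilde u\in I\}\subset\wh{\{u\in I\}}$.
\item Let $a\ge0$ be bounded, with $\nabla a$ supported in a collared set $K$, and let $\tilde a$ be its lift. If $u<c$ on $K\cup\supp a$, then $\tilde u\le c$ on $\{\tilde a\ne0\}$. The same holds with both inequalities reversed.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c<c'$, and consider the intervals $I^1=(-\infty,c-\delta]$, $I^2=[c+\delta,c'-\delta]$ and $I^3=[c'+\delta,\infty)$. Put $K_i=\{u\in I^i\}$, $K=\bigcup K_i$ and $a_i=\int_c^u1_{I^i}$. A function with the boundary values of $a_i$ and with gradient supported in $K$ agrees with $a_i$ off $K$, because the components of $\ol B\setminus K$ meet $\partial B$. So $a_i$ has the least energy among such functions. By Proposition~\ref{prop:hat}, its lift $\tilde a_i$ to $\wh K_i$ is also its lift to $\wh K$, and it has the same energy.

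Truncate $v=\sum\tilde a_i$ at the levels $0$ and $c'-c-2\delta$. This splits $v$ into three functions that have the boundary values of the $a_i$, gradients supported in $\wh K$, and the same total energy as the $\tilde a_i$. By uniqueness they are the $\tilde a_i$. As $\delta\to0$, the boundary values of $v$ converge to those of $\tilde u-c$, and its energy is at most that of $\tilde u$. Hence $v\to\tilde u-c$ in $W^{1,p}(B)$. This proves (a) for $(-\infty,c]$, $[c,c']$ and $[c',\infty)$.

(b) By truncation, $\tilde a$ is bounded and nonnegative. Put $b=(\tilde u-c)_+$, so that $\tilde ab\in W_0^{1,p}(B)$. By (a) and Proposition~\ref{prop:hat}(a), $b\,\tilde j\cdot\nabla\tilde a=0$. Testing the equation for $\tilde u$ with $\tilde ab$ therefore gives $\tilde a\nabla b=0$. Then $(1-b)_+\tilde a$ has the boundary values of $\tilde a$ and the gradient $(1-b)_+\nabla\tilde a$. By uniqueness it equals $\tilde a$, so $\tilde ab=0$. The reversed case is the same with $b=(c-\tilde u)_+$.
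\end{proof}

\emph{Step 1: splitting a slab.} Let $u\in\cU$, let $A\subset A_3$ be a closed cube, and let $[c,c+\eps]\subset I_0$. Put
\[
a=\min\{(u-c)_+,\eps\},\qquad\tilde a=\min\{(\tilde u-c)_+,\eps\}.
\]
Both functions have the same energy, which is $O(\eps)$. This and the errors $o(\eps)$ below are uniform in $c$.

Let $Z$ be the closed $\eps^{1/4}$-neighbourhood of $\partial A$ in the $\ell^\infty$ norm. Let $g_1(z)$ be supported in the interior of $A$ and equal $1$ on $A\setminus Z$. Let $g_2(z)$ vanish near $A$ and equal $1$ outside $A\cup Z$, including the part of $B$ outside the tube. We take $0\le g_i\le1$ and $|\nabla g_i|\le C\eps^{-1/4}$. Put $a_i=g_ia$ and $a_0=a-a_1-a_2$. All these functions have gradients supported in
\[
K=\{c\le u\le c+\eps\}\cup\big(T_Z\cap\{u\ge c\}\big).
\]
Since $\|a\nabla g_i\|^p=O(\eps^{3p/4})=o(\eps)$, we have $\|\nabla a_0\|^p=o(\eps)$ and
\begin{equation}\label{eq:parts}
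\|\nabla a_1\|^p=\int_{T_A}|\nabla a|^p+o(\eps),\qquad\|\nabla a_2\|^p=\int_{B\setminus T_A}|\nabla a|^p+o(\eps).
\end{equation}

Let $\tilde a_0$ be the lift of $a_0$ to $\wh K$. Lift $a_1$ using the set $K\cap T_A$. Lift $a_2$ using $K$ minus the interior of a slightly larger tube than $T_A$. Then $\nabla\tilde a_1$ is supported in $\wh T_A$ and $\nabla\tilde a_2$ vanishes there. The functions $\tilde a$ and $\tilde a_0+\tilde a_1+\tilde a_2$ both have the boundary values of $a$ and energy at most $\|\nabla a\|^p+o(\eps)$. Both have gradients supported in $\wh K$; for $\tilde a$ this is Lemma~\ref{lem:levels}(a).

Any function with the boundary values of $a$ and gradient supported in $K$ has energy at least $\|\nabla a\|^p-o(\eps)$. To see this, pair its gradient with the divergence free field $j1_{B\setminus T_Z}$ and use H\"older's inequality. By Proposition~\ref{prop:hat}(c), the same bound holds for $\wh K$. Clarkson's inequality now gives
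\begin{equation}\label{eq:split}
\|1_{\wh T_A}\nabla\tilde a-\nabla\tilde a_1\|_\sim^p+\|1_{B\setminus\wh T_A}\nabla\tilde a-\nabla\tilde a_2\|_\sim^p=o(\eps).
\end{equation}
The lifts $\tilde a_1$ and $\tilde a_2$ have energy at most \eqref{eq:parts}, and by \eqref{eq:split} the total is attained up to $o(\eps)$. So each of these bounds is attained up to $o(\eps)$. Summing over slabs gives \eqref{eq:measure}.

\emph{Step 2: values.} By \eqref{eq:split}, up to $\tilde e$-measure $o(\eps)$ the set $\{c<\tilde u<c+\eps\}$ lies in $\{\tilde a_1\ne0\}$ inside $\wh T_A$, and in $\{\tilde a_2\ne0\}$ outside $\wh T_A$. Apply Lemma~\ref{lem:levels}(b) and sum over slabs. For every entire solution $u'$ and every $c'>\max_{D^\bullet}u'$ we obtain:
\begin{enumerate}[(i)]
\item if $u'>c'$ on $T_A\cap\{u\ge c\}$, then $\tilde u'\ge c'$ on $S^u\cap\wh T_A\cap\{\tilde u>c\}$;
\item if $u'<c'$ on $\ol B\setminus T_A$, then $\tilde u'\le c'$ on $\{\nabla\tilde u\ne0,\ \tilde u\in I_0\}\setminus\wh T_A$.
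\end{enumerate}
Repeating Step~1 with $\eps-a$ in place of $a$, and with the lower half of $T_Z$, gives (i) with all inequalities reversed. For $u'\in\cU$, these two forms of (i) yield \eqref{eq:values} when $A$ shrinks to a point.

\emph{Step 3: an open set.} Theorem~\ref{thm:runge}, applied to a locally constant function, gives an entire solution $u^*$ with $u^*>2$ on $T^u_{A_1}$ and $u^*<1$ on $\ol B\setminus T^u_{A_2}$, for all $u\in\cU$. Define
\[
S^*=\{x\in B:\ \Phi(x)\in Q,\ \tilde u^*(x)>1,\ \tilde u(x)=u(\Phi(x))\text{ for all }u\in\cU\}.
\]
We show that $S^*$ is open. Around a point of $S^*$, take a ball in $B$ in which $\Phi\in Q$, $\tilde u^*>1$, and all components of $\tilde U$ lie in $I_0$. Let $u\in\cU$ and $d=\tilde u-u\circ\Phi$. Near a zero of $d$ we have $\tilde u\in I_0$. At a.e.\ point there, either $\nabla\tilde u$ and $D\tilde U$ both vanish, or $d=0$ by (ii) and \eqref{eq:values}. So $\nabla d=0$ a.e.\ near each zero of $d$, and $d=0$ in the whole ball.

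Thus $u\circ\Phi$ is a $\tilde\sigma$-solution in the open set $S^*$ for every $u\in\cU$. By density this holds for every $u\in\cU_0$.

\emph{Step 4: conclusion.} Let $x_1\in S^*$ be a Lebesgue point of $\tilde\sigma$ and an $L^p$ Lebesgue point of $D\Phi$, with $F=D\Phi(x_1)\ne0$. Choose $u\in\cU_0$ such that $\xi=\nabla u(\Phi(x_1))$ satisfies $F^T\xi\ne0$. For each small symmetric matrix $H$ with $\tr(DJ(\xi)H)=0$, there is $u'\in\cU_0$ with the same gradient at $\Phi(x_1)$ and with Hessian larger by $H$.

Evaluate the difference of the currents of $u'\circ\Phi$ and $u\circ\Phi$ at $x_1+r\zeta$ and divide it by $r$. As $r\to0$, it converges in $L^1_{\mathrm{loc}}$ to $\tilde\sigma(x_1)DJ(F^T\xi)F^THF\zeta$. This field must be divergence free, so $\tr(F\,DJ(F^T\xi)F^TH)=0$. Writing $G=FF^T$, we conclude that for some number $\kappa$
\[
G+(p-2)\frac{G\xi\otimes G\xi}{G\xi\cdot\xi}=\kappa\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
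\]
As in \cite[Section 3]{LL}, applying both sides to $\xi$ gives $G\xi=\kappa\xi$, and then $G=\kappa I$. So $D\Phi$ is conformal or zero a.e.\ in $S^*$.

By (i), (ii) and \eqref{eq:values}, we have $S=S^*\cap\{D\Phi\ne0\}$ for every $u\in\cU$, and $\tilde u^*\ge2$ on $S$. We remove a null set from $S$ so that it lies in $S^*\cap\{\tilde u^*\ge2\}$. Then $\ol S\cap\Phi^{-1}(Q)\subset S^*$. Indeed, a point $x\in\ol S\cap\partial B$ has $u^*(x)\ge2$, so it lies in $\TT$ and $\Phi(x)=x\notin Q$. This proves (e).

For (c), choose $\chi\in C_c^\infty(S^*)$ equal to $1$ near $\ol S\cap\Phi^{-1}(\supp\varphi)$. Since $\tilde j_i=0$ on $S^*\setminus S$, we have $\varphi(\Phi)\tilde j_i1_S=\chi\varphi(\Phi)\tilde j_i$, and the product rule gives (c). Finally, (d) holds in $Q\setminus\ol\Omega$, where $\tilde u=u$ for all solutions. This completes the proof of Proposition~\ref{prop:map}. \qed

\section{Determination of the outer support}\label{sec:rigid}

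\begin{proposition}\label{prop:rigid}
In the situation of Proposition~\ref{prop:map}, $\tilde\sigma=1$ a.e.\ in $Q$.
\end{proposition}

Before the proof we show that this implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $y_*\in B\setminus D^\bullet$ is arbitrary, $\supp(\tilde\sigma-1)\subset D^\bullet$. So the outer support of $\tilde\sigma-1$ lies in that of $\sigma-1$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Put $w=\tilde\sigma\lambda^{p-n}$ on $S$ and $w=0$ elsewhere, and let $S_y=S\cap\Phi^{-1}(y)$. After removing a null set from $S$, the area formula and Proposition~\ref{prop:map}(b) give
\[
\int_Sf\,dx=\int_Q\sum_{x\in S_y}f(x)\lambda(x)^{-n}\,dy,\qquad\sum_{x\in S_y}w(x)=1\quad\text{for a.e.\ }y\in Q .
\]
In particular $\delta=1-w$ takes values in $[0,1]$. For Lipschitz $h$ define the mean $\cM h(y)=\sum_{S_y}w\,h$. Testing Proposition~\ref{prop:map}(c) with $h$, and using that the $j_i$ are divergence free and span $\R^n$, we get $\nabla\cM h=\sum_{S_y}w\lambda^{-2}D\Phi\,\nabla h$. By Jensen's inequality, for vector valued $h$ and in the operator norm,
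\begin{equation}\label{eq:jensen}
|D\cM h(y)|^r\le\sum_{S_y}w\,\lambda^{-r}|Dh|^r,\qquad r\ge1 .
\end{equation}
In particular $\cM h\in W^{1,n}(Q)$.

Let $Y$ be the largest open subset of $Q$ with the property in Proposition~\ref{prop:map}(d). On $Y$ we have $w=1$, so $S_y=\{y\}$ for a.e.\ $y\in Y$. Suppose that $Y\ne Q$. Then some ball $B'\subset Y$ has a boundary point in $Q\setminus Y$, which we take as the origin. Note that $\Phi(0)=0$. We write $B_r=B(0,r)$ and show that $0\in Y$, which is a contradiction.

\emph{Step 1: decay of $\delta$.} Let $B(z,\eps)\Subset B'$ with $z$ near $0$, and consider the truncated inversion $h(x)=(x-z)/\max(|x-z|,\eps)^2$. Let $\chi\in C_c^\infty(Q)$ equal $1$ near $0$, and put $F=\chi\,\cM h$. Then $\int\det DF=0$, and $F=h$ on $B(z,\eps)$. Hence
\[
\int_{|x-z|>\eps}|x-z|^{-2n}\,dx=\int_{B(z,\eps)}\det Dh\,dx\le\int_{|y-z|>\eps}|DF|^n\,dy .
\]
Since $\Phi$ is continuous, the fibres over $\{\chi\ne1\}$ stay at a fixed distance from $z$. By \eqref{eq:jensen}, the right-hand side is at most $C+\int_{|x-z|>\eps}w|x-z|^{-2n}\,dx$, with $C$ independent of $z$ and $\eps$. Letting $\eps\to0$ and then $z\to0$, we get $\int\delta\,|x|^{-2n}\,dx\le C$. Thus
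\begin{equation}\label{eq:decay}
\int_{B_R}\delta\,dx\le CR^{2n}.
\end{equation}

\emph{Step 2: rescaling, for $p\ne n$.} Where $\delta\le1/2$ we have $\lambda\asymp1$ and $|D\tilde U|\le C$. Put $A(R)=(R^{-n}\int_{B_R}|D\tilde U|^p)^{1/p}$. The Caccioppoli inequality, local boundedness and the Poincar\'e inequality, followed by \eqref{eq:decay}, give
\[
A(R/2)\le CR^{-n}\int_{B_R}|D\tilde U|\le C+CR^{n/p'}A(R).
\]
So $A$ is bounded for small $R$, and $\tilde U$ has oscillation at most $CR$ on $B_R$.

Dilate both $x$ and $y$ by the factor $1/R$, with $R$ small. This preserves $\lambda$ and $w$. Afterwards $\Phi$ is H\"older continuous on $\ol B_1$ and $\Phi(\ol B_1)\subset B_L\Subset Q$, with $L$ and the H\"older norm independent of $R$. The function $\Delta(t)=\int_{B_t}\delta$ has $\Delta(1)\le CR^n$, which is as small as we wish.

Fix a Lipschitz map $h$ that is supported in $B_2$ and is the identity on $B_1$, and let $\Psi=\cM h$. If $p<n$, then $w\le1$ gives $\lambda\ge c$, so $\Psi$ is Lipschitz by \eqref{eq:jensen}. If $p>n$, then \eqref{eq:jensen} gives $\int|D\Psi|^p\le\int\tilde\sigma|Dh|^p\le C$. In both cases $\Psi$ is H\"older continuous on $B_L$, uniformly in $R$, and the area formula applies to it.

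The map $g(x)=x-\Psi(\Phi(x))$ is therefore uniformly H\"older continuous on $\ol B_1$. It satisfies $|g|\le C\delta$ a.e., by the definition of $\cM$. Hence there is $\kappa>0$ with
\begin{equation}\label{eq:sup}
\omega(t):=\sup_{B_t}|g|\le C\Delta(t)^\kappa,\qquad\tfrac12\le t\le1 .
\end{equation}

\emph{Step 3: iteration, for $p\ne n$.} We claim that if $0<s<t\le1$ and $\omega(t)\le s/4$, then
\begin{equation}\label{eq:cacc}
\Delta(t-s)\le24\,s^{-1}\omega(t)\Delta(t).
\end{equation}
Let $V$ be the component of $\{y\in B_L:|\Psi(y)|<t-s/3\}$ that contains $0$. Then $\Phi(\ol B_{t-2s/3})\subset V$, and Brouwer's theorem gives $\Psi(V)\supset B_{t-11s/12}$.

The map $\Phi$ sends the shell $B_t\setminus B_{t-s/12}$ outside $V$. Let $\chi$ be a cutoff that is supported in $B_t$ and equals $1$ on $B_{t-s/12}$. Then $\cM\chi$ is constant on $V$, and it equals $1$ because $0\in\partial B'$. So almost all fibres over $V$ lie in $B_t$, and $\Psi$ is their barycentre. They have diameter at most $2\omega(t)$, whence $|g|\le2\omega(t)\delta$ on $S\cap\Phi^{-1}(V)$.

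Take $\eta\ge0$ that equals $1$ on $B_{t-s}$, vanishes outside $B_{t-11s/12}$ and has Lipschitz constant $12/s$. By the area formula and \eqref{eq:jensen},
\begin{align*}
\int\eta\,dx&\le\int_V\eta(\Psi)|\det D\Psi|\,dy\le\int_{S\cap\Phi^{-1}(V)}w\,\eta(\Psi\circ\Phi)\,dx\\
&\le\int w\,\eta\,dx+\frac{24\,\omega(t)}s\Delta(t).
\end{align*}
This proves \eqref{eq:cacc}.

Put $t_k=\frac12+2^{-k-1}$. By \eqref{eq:sup} and \eqref{eq:cacc}, we have $\Delta(t_{k+1})\le C2^k\Delta(t_k)^{1+\kappa}$ as long as $2^k\Delta(t_k)^\kappa$ is small. If $\Delta(1)$ is small enough, induction gives $\Delta(t_k)\le2^{-k/\kappa}\Delta(1)$.

Thus $w=1$ and $g=0$ on $B_{1/2}$. There $\Phi$ is injective and Lipschitz. Its Jacobian therefore has one sign, and its differential is conformal. So $\Phi$ is real analytic, by Weyl's lemma if $n=2$ and by the Liouville theorem of Gehring and Reshetnyak if $n\ge3$; see \cite{Rickman}. Since $\Phi$ is the identity on $B'$, it is the identity on $B_{1/2}$. Then $\tilde\sigma=w=1$ there, and $0\in Y$.

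\emph{Step 4: the case $p=n$.} Now $p>2$, so Proposition~\ref{prop:map}(e) holds in a ball $B_r$. For a smooth divergence free field $\sum\alpha_ij_i$, the field $\sum\alpha_i(\Phi)\tilde j_i$ has divergence $\tilde\sigma\lambda^p\sum(j_i\cdot\nabla\alpha_i)(\Phi)=0$ in $B_r$. Consequently, for $y\in Q$ and large $M$, the function $v_y=\log(M/|\Phi-y|)$ is a positive $\tilde\sigma$-solution in $B_r\setminus\Phi^{-1}(y)$.

We show that $\Phi$ is open in $B_r$. If the image of a ball around $x$ omitted points $y_k\to y=\Phi(x)$, Harnack's inequality for $v_{y_k}$ would give $\Phi=y$ near $x$. The weak Harnack inequality for the supersolutions $\min(v_y,k)$ would then give $\Phi=y$ in all of $B_r$, which is false.

A continuous open map in $W^{1,n}$ is differentiable a.e.\ \cite{Rickman} and maps null sets to null sets \cite{MM}. Since $w=\tilde\sigma$ on $S$, almost every point has at most $\|1/\tilde\sigma\|_\infty$ preimages in $B_r$. By openness this holds for every point. A discrete open map of a domain is sense preserving or sense reversing, by the theorem of Chernavskii and V\"ais\"al\"a \cite{Vaisala}. Hence $\det D\Phi\ge0$, and Liouville's theorem shows that $\Phi$ is the identity in $B_r$. Then $\dv(\tilde\sigma j_i)=0$ in $B_r$ for all $i$. So $\tilde\sigma$ is constant there and equal to $1$, and again $0\in Y$.
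\end{proof}

\end{document}
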